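# Noetherianity of polynomial functors and tensor powers of rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djament and Touzé asked whether the category of polynomial functors of degree at most $d$ over a ring $A$ is locally noetherian exactly when the tensor powers of $A$ up to the $d$-th are noetherian. We prove this for all commutative rings, all PI rings, and all rings that are homologically smooth or Gorenstein modulo the primes $p\le d$. The general case reduces to a question about division rings. We also prove a Hilbert basis theorem for polynomial functors, and determine exactly when they have resolutions by finitely generated projectives. As a result, both finiteness theorems of Djament and Touzé extend to Weyl algebras, enveloping algebras and polycyclic group rings.

## 1. Introduction

Throughout, $A$ is a ring and $k$ is a left noetherian ring. Neither is assumed commutative. Unadorned tensor products are over $\mathbb Z$, and "f.g." means finitely generated.

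Let $\mathbf P(A)$ be the category of f.g. projective right $A$-modules, and $\mathcal F(A,k)$ the category of functors from $\mathbf P(A)$ to left $k$-modules. Let $\mathrm{Pol}_d(A,k)$ be the subcategory of functors of Eilenberg–Mac Lane degree at most $d$. It is *locally noetherian* if its f.g. objects are noetherian. A functor is $pf_n$, for $n\le\infty$, if it has a projective resolution in $\mathcal F(A,k)$ that is f.g. in degrees at most $n$. Put
$$R_d(A)=A^{\otimes d}\otimes k .$$
For commutative $k$, this is the $d$-th tensor power over $k$ of $A_k=A\otimes k$.

### Previous results

For finite $A$, the whole category $\mathcal F(A,k)$ is locally noetherian, by Putman–Sam and Sam–Snowden [PS, SS]. For infinite $A$, the best results I know are due to Djament and Touzé. They assume:

$(*)$ $k$ is commutative, and $A_k$ is a finite algebra over a commutative $k$-algebra essentially of finite type.

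Under $(*)$, every f.g. polynomial functor is noetherian [DT1, Th. 5.8]. It is also $pf_\infty$ if $A$ is left noetherian [DT1, Th. 5.2].

They observe that local noetherianity of $\mathrm{Pol}_d(A,k)$ forces $R_i(A)$ to be left noetherian for $i\le d$. The converse holds when $d!$ is invertible in $A_k$, and they ask whether it holds in general [DT1, Rem. 5.10]. Their later memoir [DT3] treats functors with f.g. values over commutative rings. For general polynomial functors it quotes [DT1] and leaves the characterization problem open.

### New results

For an $\mathbb F_p$-algebra $B$, put $B^e=B\otimes B^{\mathrm{op}}$. We say that $B$ has *finite Hochschild dimension* if it has finite flat dimension over $B^e$.

**Theorem A.** *Let $d\ge1$. Suppose that, for each prime $p\le d$ with $pk\ne k$, the ring $B=A/pA$ satisfies one of the following conditions:*

1. *$B$ satisfies a polynomial identity (for example, $B$ is commutative);*
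2. *$B$ has finite Hochschild dimension;*
3. *$B^e$ is noetherian and has finite injective dimension over itself.*

*Then $\mathrm{Pol}_d(A,k)$ is locally noetherian if and only if $R_d(A)$ is left noetherian.*

This contains [DT1, Th. 5.8]. Indeed, under $(*)$ all the $R_d(A)$ are noetherian, and if $pk\neq k$ then $A/pA$ embeds in the PI ring $A_k/pA_k$. Theorem A is strictly stronger even for commutative rings (Example 9.1).

The next two theorems hold for arbitrary rings.

**Theorem B.** *If $\mathrm{Pol}_d(C,k)$ is locally noetherian, then so is $\mathrm{Pol}_d(A,k)$ in each of the following cases:*

1. *there is a ring homomorphism $C\to A$ making $A$ a f.g. left $C$-module;*
2. *$A$ is a left Ore localization of $C$;*
3. *$A=C[x;\sigma,\delta]$ is an Ore extension, with $\sigma$ an automorphism;*
4. *$A=C*\Gamma$ is a crossed product, with $\Gamma$ polycyclic-by-finite.*

**Theorem C.** *For $d\ge1$, the following are equivalent:*

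1. *every f.g. functor in $\mathrm{Pol}_d(A,k)$ is $pf_\infty$;*
2. *every f.g. functor in $\mathrm{Pol}_d(A,k)$ is $pf_2$;*
3. *$\mathrm{Pol}_d(A,k)$ is locally noetherian, and $A[p]=\{a: pa=0\}$ is a f.g. left ideal for every prime $p$ with $pk\ne k$.*

**Corollary D.** *Let $A$ be obtained by finitely many operations of Theorem B from $\mathbb Z$, or from the enveloping algebra of a Lie ring that is free of finite rank. Then, for every left noetherian $k$, every f.g. polynomial functor in $\mathcal F(A,k)$ is noetherian and $pf_\infty$.*

This covers Weyl algebras, quantum affine spaces and group rings of polycyclic-by-finite groups, over any commutative ring essentially of finite type. It also covers their quotients and Ore localizations. For instance, it applies to the integral group ring of the Heisenberg group, which satisfies $(*)$ for no nonzero $k$.

I do not settle the question of Djament and Touzé for all rings. What remains of it reduces to division rings.

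**Theorem E.** *Suppose that $R_d(A)$ is left noetherian and $\mathrm{Pol}_d(A,k)$ is not locally noetherian. Then there is a division ring $D$ of prime characteristic $p\le d$ such that $D^{\otimes d}$ is left noetherian, but $D$ is not a directed union of division subrings of finite Hochschild dimension.*

### Method

The proof in [DT1] rests on Noether's theorem on invariants of commutative algebras. We instead reduce to finite generation of certain Tate cohomology functors of $\mathfrak S_d$. The failure of finite generation is measured by a cohomological functor that commutes with filtered colimits. We prove that this functor vanishes, using tensor powers of resolutions of the diagonal bimodule and a dévissage along Gabriel's filtration.

The use of such a functor, and of an embedding into a module of finite homological dimension, is inspired by Kropholler's methods for groups of type $FP_\infty$ [K]. Theorems A, B and E do not use the finiteness theorems of [DT1]. Theorem C uses their case $A=k=\mathbb Z$.

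## 2. A Tate cohomology criterion

The functors $W\mapsto k[W^n]$ are f.g. projective generators of $\mathcal F(A,k)$. If $X$ is a f.g. left $A$-module, then $W\otimes_AX$ is a natural quotient of some $W^n$. Hence
$$W\mapsto k[W\otimes_AX]\ \text{ is f.g.}\tag{2.1}$$

Fix $d\ge1$ and put $\Lambda=\Lambda(A)=R_d(A)\rtimes\mathfrak S_d$. For a left $R_d(A)$-module $M$ and any right $A$-module $U$, set
$$\Delta M(U)=U^{\otimes d}\otimes_{A^{\otimes d}}M.$$
If $M$ is a $\Lambda$-module, then $\mathfrak S_d$ acts diagonally on $\Delta M(U)$, and we set
$$T^iM(U)=\widehat H^i(\mathfrak S_d,\Delta M(U))\qquad(i\in\mathbb Z).$$
These constructions commute with filtered colimits in $U$. Unless stated otherwise, we restrict them to $\mathbf P(A)$.

The functor $\Delta$ is then exact and faithful, with values in $\mathrm{Pol}_d(A,k)$. It preserves finite generation, because $W^{\otimes d}\otimes k$ is a quotient of $k[W^d]$. The $T^i$ take short exact sequences to long exact sequences and are killed by $d!$. Each $T^iM$ is a subquotient of a finite sum of copies of $\Delta M$.

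Moreover, **$T^iM$ has degree less than $d$**. Indeed, cross effects are exact, and
$$cr_d(\Delta M)(W_1,\dots,W_d)=\bigoplus_{g\in\mathfrak S_d}(W_{g1}\otimes\dots\otimes W_{gd})\otimes_{A^{\otimes d}}M$$
is an $\mathfrak S_d$-module induced from the trivial group.

We recall Pirashvili's description of the top cross effect ([P]; see also [DT1, §1]). For $F\in\mathrm{Pol}_d(A,k)$, the functor $cr_dF$ is multiadditive and symmetric, so $\mathrm{Cr}F=cr_dF(A,\dots,A)$ is a $\Lambda$-module. The functor $\mathrm{Cr}$ is exact, preserves colimits, and has kernel $\mathrm{Pol}_{d-1}(A,k)$. It preserves finite generation: if $F$ is f.g., then $cr_dF$ is a summand of the f.g. multifunctor $F(W_1\oplus\dots\oplus W_d)$.

The sum and diagonal maps $W^d\to W\to W^d$ induce natural maps
$$(\Delta\mathrm{Cr}F)_{\mathfrak S_d}\xrightarrow{\ s\ }F\xrightarrow{\ u\ }(\Delta\mathrm{Cr}F)^{\mathfrak S_d},$$
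which become isomorphisms after applying $\mathrm{Cr}$. By multiadditivity, the all-ones matrix acts on the top cross effect as the sum of the permutation matrices. Thus $us$ is the norm map, and $\ker(us)=T^{-1}\mathrm{Cr}F$.

**Lemma 2.1.** *If $\mathrm{Pol}_d(A,k)$ is locally noetherian, then $R_d(A)$ is left noetherian. If $R_d(A)$ is left noetherian, then so is $R_i(A)$ for $1\le i\le d$.*

*Proof.* The functor $\Delta$ embeds the poset of left ideals of $R_d(A)$ in the poset of subfunctors of the f.g. functor $\Delta R_d(A)$. This proves the first assertion.

Let $I$ be a left ideal of $R_i=R_i(A)$, with $i\geq1$. The natural map
$$R_i/I\to A\otimes(R_i/I)=R_{i+1}/R_{i+1}I$$
has an additive retraction, given by letting $A$ act through the first tensor factor of $R_i$. So $I$ is the contraction of $R_{i+1}I$, and the second assertion follows. ∎

Since $k$ is left noetherian, $\mathrm{Pol}_0(A,k)$ is locally noetherian. We shall argue by induction on $d$, under the hypothesis

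**(H)** *$\mathrm{Pol}_{d-1}(A,k)$ is locally noetherian and $R_d(A)$ is left noetherian.*

Under (H), the ring $\Lambda$ is left noetherian.

**Proposition 2.2.** *Assume* (H). *Then $\mathrm{Pol}_d(A,k)$ is locally noetherian if and only if $T^iM$ is noetherian for every $i$ and every f.g. $\Lambda$-module $M$.*

*Proof.* The condition is necessary, because $T^iM$ is a subquotient of a f.g. object of $\mathrm{Pol}_d(A,k)$.

Conversely, let $F\in\mathrm{Pol}_d(A,k)$ be f.g. and let $F'\subset F$. We show that $F'$ is f.g. The module $\mathrm{Cr}F'\subset\mathrm{Cr}F$ is f.g., so $\mathrm{Cr}F'=\mathrm{Cr}F''$ for some f.g. subfunctor $F''\subset F'$. After dividing by $F''$, we may assume $\mathrm{Cr}F'=0$. By naturality of $u$, we then have $F'\subset\ker u$.

Now $\ker u\cap\operatorname{im}s$ is a quotient of $T^{-1}\mathrm{Cr}F$, so it is noetherian. The quotient of $\ker u$ by this subfunctor embeds in $\operatorname{coker}s$, which is f.g. of degree less than $d$, hence noetherian. So $\ker u$ is noetherian, and $F'$ is f.g. ∎

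## 3. Negligible modules

Assume (H) throughout this section.

Call a class of modules *closed* if it contains $0$, is stable under filtered colimits and direct summands, and contains all three terms of a short exact sequence whenever it contains two of them. A closed class contains every module that has a finite resolution by members of the class.

Fix an infinite cardinal $\kappa\ge|A|,|k|$. The functors whose values have cardinality at most $\kappa$ form an essentially small abelian category $\mathcal B\subset\mathcal F(A,k)$. The noetherian functors form a Serre subcategory of $\mathcal B$. By the Freyd–Mitchell theorem, the quotient category admits an exact faithful functor to abelian groups. We obtain an exact functor
$$\Theta:\mathcal B\to\mathbf{Ab}$$
such that $\Theta F=0$ if and only if $F$ is noetherian.

For an arbitrary $\Lambda$-module $Z$, put
$$h^i(Z)=\operatorname*{colim}_{M\subset Z,\ M\text{ f.g.}}\Theta(T^iM).$$
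As $\Lambda$ is left noetherian, its module category is the ind-completion of the category of f.g. modules, and $h^i$ is the canonical extension of $\Theta T^i$. It therefore commutes with filtered colimits.

Any short exact sequence $0\to Z'\to Z\to Z''\to0$ is the directed union of the sequences of f.g. modules
$$0\to M\cap Z'\to M\to M/(M\cap Z')\to0 .$$
So the $h^i$ take short exact sequences to long exact sequences.

Call $Z$ **negligible** if $h^i(Z)=0$ for all $i$. Negligible modules form a closed class. By Proposition 2.2, *if all $\Lambda$-modules are negligible, then $\mathrm{Pol}_d(A,k)$ is locally noetherian.*

**Lemma 3.1.** *Suppose that, for each prime $p\le d$ with $pk\ne k$, every $\Lambda$-module killed by $p$ is negligible. Then all $\Lambda$-modules are negligible.*

*Proof.* If $pk=k$, a module killed by $p$ is zero. So, by taking extensions, every module killed by $d!$ is negligible. For any $Z$, multiplication by $d!$ on $Z$ thus has negligible kernel and cokernel. It therefore induces an isomorphism on $h^i(Z)$. It also induces zero, so $h^i(Z)=0$. ∎

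**Lemma 3.2.** *Let $C$ be a ring such that $\mathrm{Pol}_d(C,k)$ is locally noetherian. Let $X$ be an $(A,C)$-bimodule that is f.g. over $A$ and flat over $C$. Then $M=X^{\otimes d}\otimes_{C^{\otimes d}}N$ is negligible for every $\Lambda(C)$-module $N$.*

*Proof.* By taking filtered colimits we may assume that $N$ is f.g. Then $M$ is f.g., and
$$T^iM(W)=T^iN(W\otimes_AX).$$
The functor $T^iN$ is f.g. on $\mathbf P(C)$. A finite set of generators gives a natural map $\bigoplus_jk[U^{n_j}]\to T^iN(U)$, defined for all right $C$-modules $U$ and surjective for $U\in\mathbf P(C)$. By Lazard's theorem it is surjective for all flat $U$, in particular for $U=W\otimes_AX$.

By (2.1), $T^iM$ is f.g. It has degree less than $d$, so it is noetherian. ∎

Fix a prime $p$ and put $B=A/pA$. For $G\le\mathfrak S_d$, a *$G$-module* will mean a module over $(B^{\otimes d}\otimes k)\rtimes G$. We call it negligible if its induction to $\mathfrak S_d$ is negligible. Negligible $G$-modules form a closed class.

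**Lemma 3.3.** *Let $X_1,\dots,X_d$ be left $B$-modules with $X_{gi}=X_i$ for all $g\in G$. Let $V$ be a $k[G]$-module. Then the $G$-module $X_1\otimes\dots\otimes X_d\otimes V$ is negligible.*

*Proof.* Let $Y$ be the direct sum of the $X_i$ over a set of orbit representatives. Our module is a summand of $Y^{\otimes d}\otimes V$, whose induction is $Y^{\otimes d}\otimes\operatorname{Ind}(V/pV)$. By taking filtered colimits we may assume that $Y$ is f.g.

Now apply Lemma 3.2 with $C=\mathbb F_p$. The category $\mathrm{Pol}_d(\mathbb F_p,k)$ is locally noetherian, because evaluation at $\mathbb F_p^d$ is exact and faithful on it and takes f.g. functors to f.g. $k$-modules. ∎

## 4. Resolving the diagonal

Let $B$ be an $\mathbb F_p$-algebra. Call a $B$-bimodule **admissible** if it is a filtered colimit of bimodules that are flat as right $B$-modules and have finite flat dimension over $B^e$. We say that

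- $B$ is **weakly smooth** if the bimodule $B$ is admissible;
- $B$ is **weakly Gorenstein** if there is an inclusion of bimodules $B\subset L$ with $L$ admissible and $L/B$ flat as a right $B$-module.

Finite Hochschild dimension implies weak smoothness, which implies the weak Gorenstein property.

**Lemma 4.1.** *Let $G\le\mathfrak S_d$. Let $B_1,\dots,B_d$ be $\mathbb F_p$-algebras and $L_i$ admissible $B_i$-bimodules, with $(B_i,L_i)$ constant on $G$-orbits. Put $E=\bigotimes B_i$ and $L=\bigotimes L_i$.*

*Let $\mathcal N$ be a closed class of $(E\otimes k)\rtimes G$-modules that contains $E\otimes V$ for every $k[G]$-module $V$. Then $L\otimes_EM\in\mathcal N$ for every $(E\otimes k)\rtimes G$-module $M$. In particular, if all the $B_i$ are weakly smooth, then $\mathcal N$ contains every module.*

*Proof.* We make every choice once per $G$-orbit, so that all constructions are equivariant. By taking filtered colimits, we may assume that each $L_i$ is right flat and has a finite resolution $Q_i$ by flat bimodules.

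Since $\mathbb F_p$ is a field, $Q=\bigotimes Q_i$ is a finite resolution of $L$. The group $G$ acts on it with the Koszul signs. Both $L$ and the terms of $Q$ are flat right $E$-modules. So $Q\otimes_EM$ is a finite equivariant resolution of $L\otimes_EM$, and it suffices to show that its terms lie in $\mathcal N$.

Forget the differentials. By Lazard's theorem, each graded bimodule $Q_i$ is a filtered colimit of graded free bimodules $B_i\otimes U_i\otimes B_i$, where $U_i$ is a graded $\mathbb F_p$-vector space. Hence $(Q\otimes_EM)_n$ is a filtered colimit of modules $E\otimes V$ with
$$V=(U_1\otimes\dots\otimes U_d)_n\otimes M .$$
These lie in $\mathcal N$. ∎

**Proposition 4.2.** *Assume* (H). *If $B=A/pA$ is weakly Gorenstein, then every $\Lambda$-module $M$ killed by $p$ is negligible.*

*Proof.* We may assume that $M$ is f.g. Choose $B\subset L$ as in the definition. By Lemmas 3.3 and 4.1, the module $Z=L^{\otimes d}\otimes_{B^{\otimes d}}M$ is negligible.

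The natural map $M\to Z$ induces a map $T^iM\to T^iZ$, whose value at $W$ is
$$T^iM(W\otimes_AB)\longrightarrow T^iM(W\otimes_AL).$$
The injection $W\otimes_AB\to W\otimes_AL$ has $B$-flat cokernel. By Lazard's theorem it is a filtered colimit of split injections. So $T^iM\to T^iZ$ is injective.

Consequently $T^iM\to T^iM'$ is injective for every f.g. submodule $M'\subset Z$ containing the image of $M$. Applying $\Theta$ and passing to the colimit gives an injection $h^i(M)\to h^i(Z)=0$. ∎

**Lemma 4.3.** *A division ring of characteristic $p$ is weakly smooth if it is a directed union of division subrings of finite Hochschild dimension. This holds whenever it is finite-dimensional over its centre.*

*Proof.* If $D=\bigcup D_\lambda$ is such a union, then $D=\operatorname{colim}D\otimes_{D_\lambda}D$. Each $D\otimes_{D_\lambda}D=D^e\otimes_{D_\lambda^e}D_\lambda$ has finite flat dimension, because $D^e$ is free over $D_\lambda^e$. Right flatness over $D$ is automatic.

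Suppose that $D$ is finite-dimensional over its centre. Fixing a basis and its structure constants, we can write $D$ as a directed union of finite-dimensional central division algebras $D_\lambda$ over finitely generated fields $K_\lambda$.

As $\mathbb F_p$ is perfect, $K_\lambda$ is finite and separable over the fraction field of a polynomial subring $S=\mathbb F_p[x_1,\dots,x_n]$. So $D_\lambda$ is a separable algebra over that fraction field, and is a bimodule summand of $D_\lambda\otimes_SD_\lambda$. The Koszul complex gives a finite free bimodule resolution of the latter. ∎

**Lemma 4.4.** *If $B^e$ is noetherian of finite self-injective dimension $g$, then $B$ is weakly Gorenstein.*

*Proof.* By Auslander–Buchweitz approximation [AB], there is an exact sequence of bimodules $0\to B\to L\to Z_0\to0$ in which $L$ has finite projective dimension and $Z_0$ is maximal Cohen–Macaulay. In particular, there are exact sequences $0\to Z_n\to P_n\to Z_{n+1}\to0$ with $P_n$ projective over $B^e$, for all $n\geq0$.

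Restrict to right $B$-modules. Then $L$, and hence every $Z_n$, has finite projective dimension. Injective $B^e$-modules remain injective, and free $B$-modules are summands of free $B^e$-modules. So free right $B$-modules have injective dimension at most $g$. It follows that every right $B$-module of finite projective dimension has projective dimension at most $g$.

Applied to $Z_g$, this shows that $Z_0$ is right projective. Then $L$ is right projective too, and so it is admissible. ∎

## 5. Dévissage to division rings

We use two standard facts about a localizing subcategory $\mathcal S$ of a module category [G, St]. A module is *$\mathcal S$-torsion-free* if it has no nonzero submodule in $\mathcal S$.

**(L1)** If $\mathcal S$ is generated by a class closed under subquotients, then every nonzero object of $\mathcal S$ contains a nonzero member of that class.

**(L2)** A torsion-free module $M$ has an essential extension $\widetilde M$, its *localization*, such that $\widetilde M/M\in\mathcal S$ and $\operatorname{Hom}(-,\widetilde M)$ is unchanged on passing to the quotient category. In particular, if $N'\subset N$ and $N/N'\in\mathcal S$, then every map $N'\to\widetilde M$ extends uniquely to $N$.

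Let $\mathcal S\subset B\text{-Mod}$ be localizing. An *$\mathcal S$-point* is the localization $X$ of a nonzero torsion-free module whose proper quotients all lie in $\mathcal S$. Such an $X$ is uniform, its proper quotients lie in $\mathcal S$, and it is simple in the quotient category. So $D=\operatorname{End}_B(X)^{\mathrm{op}}$ is a division ring. We call the rings obtained in this way the **residue division rings** of $B$.

**Lemma 5.1.** *With this notation, the evaluation map $X\otimes_D\operatorname{Hom}_B(X,N)\to N$ is injective for every $\mathcal S$-torsion-free module $N$.*

*Proof.* Let $f_1,\dots,f_n:X\to N$ be linearly independent over $D$. Suppose that $f=(f_j):X^n\to N$ has nonzero kernel. This kernel is torsion-free, so it stays nonzero in the quotient category, where $X$ is simple. Hence there is a nonzero morphism $v:X\to X^n$ in that category with $fv=0$.

By (L2), $v$ is a module map. The module map $fv$ has image in $\mathcal S$, so it is zero. This contradicts independence. ∎

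**Lemma 5.2.** *The residue division rings of a left noetherian PI $\mathbb F_p$-algebra $B$ are weakly smooth.*

*Proof.* Let $X$ be a point. Choose $\mathfrak p$ maximal among the annihilators of nonzero submodules of $X$. Then $\mathfrak p$ is prime. The submodule $X'=\{x:\mathfrak px=0\}$ is stable under $\operatorname{End}_B(X)$. By maximality of $\mathfrak p$, the nonzero central elements of $B/\mathfrak p$ act injectively on $X'$.

Invert these central elements. By Posner's theorem [MR, Ch. 13], $B/\mathfrak p$ becomes a finite-dimensional central simple algebra. The module $X'$ becomes a uniform, hence simple, module over it. So the division ring $\operatorname{End}_B(X)$ embeds in a matrix algebra over a field, and is therefore PI. By Kaplansky's theorem it is finite-dimensional over its centre. Apply Lemma 4.3. ∎

**Proposition 5.3.** *Assume* (H). *Suppose that $B=A/pA$ is left noetherian and that all its residue division rings are weakly smooth. Then every $\Lambda$-module killed by $p$ is negligible.*

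*Proof.* We first build a well-ordered chain of localizing subcategories $\mathcal S_\alpha\subset B\text{-Mod}$, starting with $\mathcal S_0=0$.

If $\mathcal S_\alpha$ is proper, choose a left ideal $I$ maximal subject to $B/I\notin\mathcal S_\alpha$. Then $B/I$ is torsion-free and its proper quotients lie in $\mathcal S_\alpha$. Its localization is an $\mathcal S_\alpha$-point $X(\alpha)$. Let $\mathcal S_{\alpha+1}$ be generated by $\mathcal S_\alpha$ and $X(\alpha)$. At a limit ordinal, take the subcategory generated by the earlier ones. The localizing subcategories form a set, so the chain reaches $B\text{-Mod}$.

A $B^{\otimes d}$-module $M$ carries $d$ commuting actions of $B$. Let $t^i_\beta M$ be the largest submodule for the $i$-th action that lies in $\mathcal S_\beta$. It is stable under the other actions, and under $k$ when $k$ acts. Say that $M$ has *type* $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_d)$ if $t^i_{\alpha_i}M=M$ for all $i$.

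It suffices to prove the following claim, which we do by well-founded induction on $\boldsymbol\alpha$ in the product order.

> If $G\le\mathfrak S_d$ fixes $\boldsymbol\alpha$, then every $G$-module of type $\boldsymbol\alpha$ is negligible.

By Zorn's lemma, every $G$-module has a maximal negligible submodule. The quotient by it has no nonzero negligible submodule. Hence:

$(\dagger)$ A $G$-module is negligible if each of its nonzero quotients has a nonzero negligible submodule.

So let $M\ne0$ have type $\boldsymbol\alpha$. We must find a nonzero negligible submodule of $M$.

**Case 1: $t^i_\beta M\ne0$ for some $i$ and some $\beta<\alpha_i$.**

For a subset $J$ of the orbit $Gi$, put $M_J=\bigcap_{j\in J}t^j_\beta M$. Choose $J$ of maximal cardinality with $M_J\ne0$. It is nonempty. Let $G_J$ be its stabilizer.

Replacing $\alpha_j$ by $\beta$ for $j\in J$ gives a strictly smaller tuple, which is fixed by $G_J$ and is a type of $M_J$. By induction, $M_J$ is a negligible $G_J$-module.

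The sum of the $M_{J'}$, over the distinct translates $J'$ of $J$, is direct. Otherwise $M_J\cap\sum_{J'\ne J}M_{J'}$ would be nonzero. This intersection has a finite filtration whose factors are subquotients of the $M_{J'}$ with $J'\ne J$. The first nonzero step would lie in $M_{J\cup J'}$ for some such $J'$, contradicting maximality.

So $M$ contains the nonzero negligible module $\operatorname{Ind}_{G_J}^GM_J$.

**Case 2: $t^i_\beta M=0$ for all $i$ and all $\beta<\alpha_i$.**

By (L1), each $\alpha_i$ is a successor, say $\alpha_i=\beta_i+1$. Put
$$X_i=X(\beta_i),\qquad D_i=\operatorname{End}_B(X_i)^{\mathrm{op}},\qquad X=\bigotimes X_i,\qquad E=\bigotimes D_i .$$
Let $\mathcal L\subset B^{\otimes d}\text{-Mod}$ be the localizing subcategory generated by the modules $N$ such that $t^i_{\beta_i}N=N$ for some $i$. By (L1), Case 1 and $(\dagger)$, we have:

$(\ddagger)$ Every $G$-module of type $\boldsymbol\alpha$ that lies in $\mathcal L$ is negligible.

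The module $M$ is $\mathcal L$-torsion-free. Let $\widetilde M$ be its localization. Since $\mathcal L$ is stable under twisting by $G$, the actions of $k$ and $G$ extend uniquely to $\widetilde M$, by (L2). So $H=\operatorname{Hom}_{B^{\otimes d}}(X,\widetilde M)$ is an $(E\otimes k)\rtimes G$-module, and evaluation is a map of $G$-modules
$$e:Y=X\otimes_EH\longrightarrow\widetilde M .$$

*The module $Y$ is negligible.* Since $X$ is free over $E$, the functor $X\otimes_E-$ is exact. It also preserves colimits, so the modules that it sends to negligible modules form a closed class. This class contains every $E\otimes V$, by Lemma 3.3. The $D_i$ are weakly smooth, so it contains $H$, by Lemma 4.1.

*The map $e$ is injective.* Put $H_0=\widetilde M$ and $H_j=\operatorname{Hom}_B(X_j,H_{j-1})$, using the $j$-th action. Then $H_d=H$. For the $j$-th action, $H_{j-1}$ embeds in a product of copies of $\widetilde M$, so it is $\mathcal S_{\beta_j}$-torsion-free. By Lemma 5.1, each map $X_j\otimes_{D_j}H_j\to H_{j-1}$ is injective. The map $e$ is a composite of these maps tensored over division rings, so it is injective.

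*The module $Y$ is nonzero.* Starting from $M_0=M$, we construct nonzero modules $M_j$ that embed in $M$ compatibly with the actions numbered $j+1,\dots,d$. For the $j$-th action, $M_{j-1}$ lies in $\mathcal S_{\beta_j+1}$ and is $\mathcal S_{\beta_j}$-torsion-free. By (L1), it contains a copy of a nonzero cyclic submodule $X'_j\subset X_j$. Put $M_j=\operatorname{Hom}_B(X_j',M_{j-1})$. This module is nonzero, and evaluation at a generator embeds it in $M_{j-1}$.

Since $M_d\ne0$, there is a nonzero map $X'=\bigotimes X'_j\to M$. Each $X_j/X'_j$ lies in $\mathcal S_{\beta_j}$, so $X/X'\in\mathcal L$. By (L2), the map extends to $X\to\widetilde M$. Hence $Y\neq0$.

Identify $Y$ with its image in $\widetilde M$. As $M$ is essential in $\widetilde M$, we have $Y\cap M\ne0$. The module $Y/(Y\cap M)$ lies in $\mathcal L$. It has type $\boldsymbol\alpha$, being a quotient of $X\otimes H$. So it is negligible by $(\ddagger)$. Since $Y$ is negligible, $Y\cap M$ is negligible, as required. ∎

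## 6. Proofs of Theorems A and E

We prove a more general statement.

**Theorem 6.1.** *Suppose that $R_d(A)$ is left noetherian. Suppose also that, for each prime $p\le d$ with $pk\ne k$, either $A/pA$ is weakly Gorenstein or all its residue division rings are weakly smooth. Then $\mathrm{Pol}_d(A,k)$ is locally noetherian.*

*Proof.* By Lemma 2.1 and induction on $d$, we may assume (H).

Let $p\le d$ satisfy $pk\ne k$, and put $B=A/pA$. For $1\le i\le d$, the ring $B^{\otimes i}\otimes k/pk$ is a quotient of $R_i(A)$, so it is left noetherian. As $k/pk$ is a nonzero $\mathbb F_p$-algebra, $B^{\otimes i}$ is left noetherian.

By Proposition 4.2 or Proposition 5.3, every $\Lambda$-module killed by $p$ is negligible. Lemma 3.1 and Proposition 2.2 finish the proof. ∎

*Proof of Theorem A.* Necessity is Lemma 2.1. For sufficiency, the relevant rings $B$ are left noetherian, as just shown. Theorem 6.1 then applies: by Lemma 5.2 in case 1, by definition in case 2, and by Lemma 4.4 in case 3. ∎

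*Proof of Theorem E.* By Theorem 6.1, there is a prime $p\le d$ with $pk\ne k$ such that $B=A/pA$ has a residue division ring $D$ that is not weakly smooth. By Lemma 4.3, it remains to show that $E=D^{\otimes d}$ is left noetherian.

Let $X$ be an $\mathcal S$-point defining $D$, and let $X_0\subset X$ be a nonzero cyclic submodule. Put $Y=X^{\otimes d}$ and $Y_0=X_0^{\otimes d}$. Let $\mathcal L$ be the localizing subcategory generated by the $B^{\otimes d}$-modules that lie in $\mathcal S$ for one of the $d$ actions. Then $Y/Y_0\in\mathcal L$. Also $Y_0$ is noetherian, being cyclic over $B^{\otimes d}$.

Let $I\subsetneq I'$ be left ideals of $E$. Since $Y$ is free over $E$, the module $YI'/YI=Y\otimes_E(I'/I)$ is nonzero. For each of the $d$ actions it is a direct sum of copies of $X$. So it is $\mathcal L$-torsion-free, and is not a subquotient of $Y/Y_0$. This forces $Y_0\cap YI\subsetneq Y_0\cap YI'$. Hence $E$ is left noetherian. ∎

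## 7. Proof of Theorem B

**(1)** Precomposition with $U\mapsto U\otimes_CA$ is an exact functor $\mathrm{Pol}_d(A,k)\to\mathrm{Pol}_d(C,k)$. It is faithful, because every object of $\mathbf P(A)$ is a summand of a free module. By (2.1) over $C$, it preserves finite generation. The conclusion follows.

For (2) and (3) we use induction on $d$. It suffices to show that $R_d(A)$ is left noetherian, so that (H) holds, and then that every $\Lambda$-module $M$ is negligible.

**(2)** Let $A=S^{-1}C$. Every element of $R_d(A)$ has the form $(s\otimes\dots\otimes s\otimes1)^{-1}r$, with $s\in S$ and $r\in R_d(C)$. So every left ideal is generated by its contraction, and $R_d(A)$ is left noetherian.

The ring $A$ is flat as a right $C$-module, and $A\otimes_CA=A$. Thus $M=A^{\otimes d}\otimes_{C^{\otimes d}}M$, which is negligible by Lemma 3.2 with $X=A$.

**(3)** The ring $R_d(A)$ is an iterated Ore extension of $R_d(C)$ with bijective twists. It is therefore left noetherian [MR, 1.2.9].

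Write $xc=\sigma(c)x+\delta(c)$. Let $U=C\xi$ be the $C$-bimodule that is free on $\xi$ on the left, with $\xi c=\sigma(c)\xi$. Consider the sequence of $A$-bimodules
$$0\to A\otimes_CU\otimes_CA\longrightarrow A\otimes_CA\longrightarrow A\to0,\qquad 1\otimes\xi\otimes1\mapsto x\otimes1-1\otimes x .$$
The powers of $x$ form a basis of $A$ as a right $C$-module. So the first two terms are free right $A$-modules, on the elements $x^n\otimes\xi\otimes1$ and $x^n\otimes1$ respectively. The first map sends $x^n\otimes\xi\otimes1$ to $x^{n+1}\otimes1-(x^n\otimes1)x$. Hence the sequence is split exact as a sequence of right $A$-modules.

Let $Q\to A$ denote this two-term resolution. Then $Q^{\otimes d}\to A^{\otimes d}$ is a homotopy equivalence of complexes of right $A^{\otimes d}$-modules. So $Q^{\otimes d}\otimes_{A^{\otimes d}}M$ is a finite resolution of the $\Lambda$-module $M$. Its $n$-th term is $A^{\otimes d}\otimes_{C^{\otimes d}}N_n$, where
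$$N_n=\big((C\oplus U)^{\otimes d}\big)_n\otimes_{C^{\otimes d}}M$$
and $U$ is placed in degree $1$. These terms are negligible by Lemma 3.2. Hence so is $M$.

**(4)** The group $\Gamma$ has a finite subnormal series with finite or infinite cyclic factors. A finite factor is covered by (1). An infinite cyclic factor gives a skew Laurent extension, which is covered by (3) and (2). ∎

## 8. Proof of Theorem C

We use the standard rules for an exact sequence $0\to F'\to F\to F''\to0$ [DT2, Prop. 1.5]:

- if $F'$ and $F''$ are $pf_n$, then $F$ is $pf_n$;
- if $F$ is $pf_\infty$, then $F''$ is $pf_{n+1}$ if and only if $F'$ is $pf_n$.

### Universal complexes

Let $\Phi:\mathbf{Ab}\to\mathbf{Ab}$ be a functor that commutes with filtered colimits and takes free groups to torsion-free groups. Suppose that its restriction to $\mathbf P(\mathbb Z)$ is f.g. and polynomial.

Every f.g. polynomial functor in $\mathcal F(\mathbb Z,\mathbb Z)$ is $pf_\infty$ ([DT2, Cor. 6.18]; also [DT1, Th. 2]). So this restriction has a resolution $P^\Phi_\bullet$ by finite sums of functors $V\mapsto\mathbb Z[V^n]$. The differentials are integer combinations of integer matrices, so $P_\bullet^\Phi(V)$ makes sense for every abelian group $V$.

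Let $V_\bullet\to V$ be the standard functorial simplicial resolution by free abelian groups. For every $k$-module $K$, there is a natural isomorphism
$$H_j\big(K\otimes P^\Phi_\bullet(V)\big)\cong\pi_j\big(K\otimes\Phi(V_\bullet)\big).\tag{8.1}$$
To see this, compute the homology of the double complex $K\otimes P^\Phi_\bullet(V_\bullet)$ in two ways. The maps $V_\bullet^n\to V^n$ are weak equivalences of simplicial sets, which gives the left side. Each $P^\Phi_\bullet(V_s)$ is a flat resolution of the flat group $\Phi(V_s)$, which gives the right side.

### Necessity

The implication (1)⇒(2) is trivial. Assume (2).

If $F\in\mathrm{Pol}_d(A,k)$ is f.g. and $F'\subset F$, then $F/F'$ is finitely presented. So $F'$ is f.g., and $\mathrm{Pol}_d(A,k)$ is locally noetherian.

Suppose that $K=k/pk$ is nonzero. The complex of functors $W\mapsto K\otimes P^{\mathrm{id}}_\bullet(W)$ has $pf_\infty$ terms, since $K$ has a resolution by f.g. free $k$-modules. By (8.1),
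$$H_0(W)=K\otimes W,\qquad H_1(W)=K\otimes(W\otimes_AA[p]).$$
The functor $H_0$ is f.g. and additive, so it is $pf_2$. Hence the boundaries in degree $0$ are $pf_1$, and the cycles in degree $1$ are f.g. So $H_1$ is f.g. Since $K$ is a nonzero $\mathbb F_p$-vector space, this forces $A[p]$ to be f.g. This proves (3). (For fields $k$, the role of this torsion condition goes back to [DT2, §5].)

### Sufficiency

Assume (3). Let $\mathcal P$ be the class of f.g. objects of $\mathrm{Pol}_d(A,k)$. It is a Serre subcategory of $\mathcal F(A,k)$. Write $S^i$ for the $i$-th symmetric power over $\mathbb Z$.

**Lemma 8.1.** *For $0\le i\le d$ and $j\ge0$, the functor $W\mapsto\pi_j(k\otimes S^iW_\bullet)$ lies in $\mathcal P$.*

*Proof.* The case $i=0$ is clear, so fix $i\ge1$. For a $k$-module $K$, write $F_j^K(W)=\pi_j(K\otimes S^iW_\bullet)$. Short exact sequences in $K$ give long exact sequences of these functors.

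*Step 1: $F_j^K\in\mathcal P$ if $K$ is f.g. and killed by a positive integer.* We may assume that $K$ is nonzero and killed by a prime $p$. Then $pk\neq k$.

The simplicial vector space $W_\bullet/p$ has homotopy groups $W/p$ and $W[p]$, in degrees $0$ and $1$. Taking homotopy groups is an equivalence from the homotopy category of simplicial vector spaces to nonnegatively graded vector spaces. Moreover, functors applied degreewise preserve simplicial homotopies [DP].

So, naturally in $W$, we may compute $F_j^K(W)$ from the Dold–Kan simplicial space of the graded space $(W/p,W[p])$. Its $j$-th term is $W/p\oplus W[p]^j=W\otimes_AX$, where $X=A/pA\oplus A[p]^j$ is f.g. Thus $F_j^K$ is a subquotient of $W\mapsto K\otimes S^i(W\otimes_AX)$. This functor lies in $\mathcal P$, by (2.1).

*Step 2.* The torsion subgroup of a left noetherian ring is a f.g. left ideal, so it has finite exponent. By Step 1, it suffices to treat the ring $K=k/k_{\mathrm{tors}}$, which we may assume nonzero. The functor $F_0^K=K\otimes S^i$ lies in $\mathcal P$. So let $j>0$.

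Let $\mathbb Z'\subset\mathbb Q$ be obtained by inverting the primes that are invertible in $K$. Then $K$ is faithfully flat over $\mathbb Z'$, so $A\otimes\mathbb Z'$ embeds in $A\otimes K$. The latter ring is left noetherian by Lemma 2.1. Hence a single integer $N>0$ kills the torsion of $W'=W\otimes\mathbb Z'$, for all $W\in\mathbf P(A)$. Multiplication by $N$ on $W'$ therefore factors through a torsion-free group.

The functor $L_jS^i(V)=\pi_jS^i(V_\bullet)$ commutes with filtered colimits, vanishes on torsion-free groups, and takes multiplication by $n$ to multiplication by $n^i$. It follows that
$$F_j^K(W)=K\otimes L_jS^i(W)=K\otimes L_jS^i(W')$$
is killed by $N^i$. The long exact sequence for $0\to K\xrightarrow{N^i}K\to K/N^iK\to0$ now embeds $F_j^K$ in $F_j^{K/N^iK}$. This lies in $\mathcal P$ by Step 1. ∎

Take $\Phi(V)=\mathbb Z[V]/I^{d+1}$, where $I$ is the augmentation ideal. This is the cokernel of the natural map
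$$\mathbb Z[V^{d+1}]\to\mathbb Z[V],\qquad[v_0,\dots,v_d]\mapsto\prod_r([v_r]-1).$$
So $\Phi$ preserves filtered colimits and reflexive coequalizers. On free abelian groups it has a natural filtration with factors $S^0,\dots,S^d$.

For each $n$, consider the complex of f.g. projective functors
$$C_\bullet(W)=k\otimes P^\Phi_\bullet(W^n).$$
The class $\mathcal P$ is stable under precomposition with $W\mapsto W^n$. So, by (8.1) and Lemma 8.1, all the homology functors $\mathsf H_j$ of $C_\bullet$ lie in $\mathcal P$. Moreover $\mathsf H_0=Q_n$, where $Q_n(W)=k\otimes\Phi(W^n)$.

The products $\prod_r([v_r]-1)$ come from the $(d+1)$-st cross effect. So every map from $k[W^n]$ to a functor of degree at most $d$ factors through $Q_n$. Hence every object of $\mathcal P$ is a quotient of a finite sum of functors $Q_n$.

We conclude by an induction like the one in [DT1, §4]. Suppose that all objects of $\mathcal P$ are $pf_m$, as is true for $m=0$. The cycles $\mathsf Z_j$ and boundaries $\mathsf B_j$ of $C_\bullet$ fit into exact sequences
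$$0\to\mathsf B_j\to\mathsf Z_j\to\mathsf H_j\to0,\qquad0\to\mathsf Z_{j+1}\to C_{j+1}\to\mathsf B_j\to0 .$$
All the $\mathsf B_j$ are $pf_0$. If they are all $pf_r$ for some $r\le m$, then all the $\mathsf Z_j$ are $pf_r$, and so all the $\mathsf B_j$ are $pf_{r+1}$. It follows that $Q_n=C_0/\mathsf B_0$ is $pf_{m+1}$.

Any object of $\mathcal P$ is the quotient of a finite sum of $Q_n$'s by an object of $\mathcal P$. It is therefore $pf_{m+1}$. By induction on $m$, statement (1) holds. ∎

## 9. Consequences and an example

*Proof of Corollary D.* Let $\mathfrak g$ be a Lie ring that is free of finite rank, possibly zero. By the Poincaré–Birkhoff–Witt theorem, $R_d(U(\mathfrak g))$ has a filtration whose associated graded ring is a polynomial ring over $k$ in finitely many variables. So it is left noetherian. The Chevalley–Eilenberg resolution shows that $U(\mathfrak g)/p$ has finite Hochschild dimension. Thus Theorem A applies to $U(\mathfrak g)$.

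Theorem B now gives local noetherianity for $A$. The operations of Theorem B preserve left noetherianity of rings, so every $A[p]$ is f.g. Theorem C gives $pf_\infty$. ∎

**Example 9.1 (a commutative ring outside $(*)$).** Let $K=\mathbb F_p(t)$. Choose distinct monic irreducible polynomials $\pi_1,\pi_2,\ldots\in\mathbb F_p[t]$, and put $a_i=\pi_i/(\pi_i-1)$. Define
$$A_n=\{f\in K[x,(x-a_1)^{-1},\dots,(x-a_n)^{-1}]: f(0)=f(1)\},\qquad A=\bigcup_nA_n .$$
Each $\operatorname{Spec}A_n$ is open in the nodal curve $\operatorname{Spec}A_0$. For $k=\mathbb Z$ or $\mathbb F_p$, every ideal of $R_d(A_n)$ is therefore generated by its contraction to the noetherian ring $R_d(A_0)$. The same then holds for $R_d(A)$. So all the $R_d(A)$ are noetherian, including $R_1(A)=A$. By Theorems A and C, every f.g. polynomial functor in $\mathcal F(A,k)$ is noetherian and $pf_\infty$.

A unit of $A$ has the form $c\prod(x-a_i)^{n_i}$ with $c\in K^\times$. The condition $f(0)=f(1)$ reads $\prod\pi_i^{n_i}=1$, so $A^\times=K^\times$. If $(*)$ held, then $A$ would be essentially of finite type. Since its units lie in $K$, it would then be a finitely generated $K$-algebra. This is impossible, because the $A_n$ increase strictly.

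Finally, we obtain a noncommutative form of Noether's finiteness theorem for permutation actions. The order of the group need not be invertible.

**Corollary 9.2.** *Suppose that $\mathrm{Pol}_d(A,k)$ is locally noetherian, for instance by Theorem A or Corollary D. For every $G\le\mathfrak S_d$, the ring $R_d(A)^G$ is left noetherian, and $R_d(A)$ is a f.g. left module over it.*

*Proof.* The functor $F(W)=W^{\otimes d}\otimes k$ is noetherian, and $F(A)=R_d(A)$. A left $R_d(A)^G$-submodule $N\subset F(A)$ is stable under $k$ and under all elements $a^{\otimes d}$. So the subfunctor generated by $N$ has value $N$ at $A$. Hence $R_d(A)$ is a noetherian left $R_d(A)^G$-module, and both assertions follow. ∎
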